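\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\KK}{\mathbf K}
\newcommand{\LK}{L\widehat K}
\newcommand{\LKl}{L\widehat K_{\mathrm{loc}}}
\newcommand{\kun}{\widehat{\mathbf{ku}}{}^{\nabla}}
\newcommand{\Conn}{\mathrm{Conn}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\per}{\mathrm{per}}

\title{Loop differential K-theory and mixed Tate motives}
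\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine the local theory behind the loop differential K-theory of Tradler, Wilson and Zeinalian. Its sheafification consists of \emph{Wilson germs}, functions on small loops which are locally differences of traces of holonomy. We show that concordance classes of Wilson germs are represented by the spectrum $P=ku\ot_{K(\C)}H\Z$, whose rational homotopy is the motivic bar construction of $\C$ with a Bott class adjoined. This gives a non-abelian form of Weil's integrality theorem: a Wilson germ on a closed manifold comes from a global virtual connection if and only if its class in $P$-cohomology comes from K-theory. We also compute the motivic bar construction by an elementary complex of representations of free groups. Finally, we give generators and relations for the universal differential K-group of Bunke, Nikolaus and V\"olkl, and calculate its quotient by extensions.
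\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A differential cohomology theory attaches local data to its classes, and it is largely described by saying which local data occur. For a line bundle with connection the local datum is the curvature. By Weil's theorem, a closed $2$-form is a curvature exactly when its periods are integers \cite{We,Ko}. For differential K-theory \cite{HS,SS} the local datum is the Chern form, and a closed even form occurs exactly when its class is a Chern character. In both cases the obstruction lies in de Rham cohomology modulo a lattice.

The Chern form remembers little of a connection of higher rank. Tradler, Wilson and Zeinalian \cite{TWZ} used the Bismut-Chern form on the free loop space $LM$ to define a finer ring $\LK^0(M)$, \emph{loop differential K-theory}, which retains the trace of holonomy. They calculated it for the circle, and pointed out that it should not be expected to satisfy descent on $M$. Bunke, Nikolaus and V\"olkl \cite{BNV} obtained local theories by sheafification. One of these, $\kun$, is universal for additive invariants of bundles with connection, and they left the understanding of its data as an open problem. Both papers lead to the same questions. What cohomology theory takes the place of de Rham cohomology when the Chern form is replaced by the trace of holonomy on small loops, and what is the integrality condition?

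In this paper we answer these questions, and the answer turns out to be arithmetic. A \emph{Wilson germ} on $M$ is a germ, along the constant loops, of a function on $LM$ which near each point of $M$ is a difference of two traces of holonomy. Wilson germs form a sheaf $\W$, the sheafification of $\LK^0$. Two closed forms are concordant when they are cohomologous, so the analogue of de Rham cohomology is the group of concordance classes of Wilson germs. Our main result, Theorem \ref{thm:main}, is a natural ring isomorphism
\[
c:\ \W(M)/\text{concordance}\ \xrightarrow{\ \cong\ }\ P^0(M),\qquad P=ku\ot_{K(\C)}H\Z .
\]
Here $ku$ is connective topological K-theory and $K(\C)$ is the algebraic K-theory of the discrete field $\C$. The integrality condition is given by Theorem \ref{thm:weil}: for a closed manifold $M$ there is an exact sequence
\[
\LK^0(M)\xrightarrow{\ \sigma\ }\W(M)\xrightarrow{\ c\ }P^0(M)/K^0(M)\to0 ,
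\]
where $\sigma$ takes the germ of the trace of holonomy. Throughout, such quotients denote cokernels.

The groups $P_m=\pi_mP$ are rational vector spaces for $m>0$. In Section \ref{sec:lattice} we show that
\[
P_*\ot\Q\cong\HH_*[\beta],\qquad \HH_m\cong\bigoplus_{n\ge0}H^{2n-m}(B\NN)(n),
\]
where $\beta$ is the Bott class and $B\NN$ is the bar construction on the motivic cochains of $\C$. The Hopf algebra $H^0(B\NN)$ is the one by which Bloch and Kriz \cite{BK} define mixed Tate motives. So $P_*$ has the form expected of the ring of effective mixed Tate periods, with $\beta$ in the role of $2\pi i$, and we call $P$ the \emph{period spectrum}. We have $P_2=\C$ and $P_3=0$, so up to dimension three the only condition on a Wilson germ is the classical one on its Chern form. This fails on $S^4$, where we give an explicit counterexample. On $S^5$, the statement that every Wilson germ comes from a virtual connection implies the Beilinson-Soul\'e vanishing conjecture for $K_4^{(2)}(\C)$.

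The method applies to lattice gauge fields as well. For any algebraically closed field $F$, we show in Theorem \ref{thm:lattice} that a complex whose generators in degree $n$ are the irreducible representations of a free group of rank $\binom n2$ computes $H\Z\ot_{K(F)}H\Z$. For $F=\overline\Q$ its rational homology is exactly the Hopf algebra of mixed Tate motives.

Sheafifying the Quillen K-theory of bundles with connection gives a local theory $\LKl^*$ and a commutative diagram
\[
\xymatrix@R=1.2pc{
 & & K^0(M)\ar[rd] & \\
\LK^0(M)\ar@{->>}[r] & \LKl^0(M)\ar[ru]\ar[rd]_{\sigma} & & P^0(M)\\
 & & \W(M)\ar[ru]_{c} &
}
\]
By Theorem \ref{thm:character}, $\LKl^0(M)$ maps onto the fiber product with kernel $P^{-1}(M)/K^{-1}(M)$. This is the character diagram of \cite{SS} with $P$ in place of de Rham cohomology. Theorem \ref{thm:cycles} presents both $\LKl^0(M)$ and $\kun{}^{,0}(M)$ by connections modulo one geometric relation. It follows that the first group is the quotient of the second by the classes $[E]-[E']-[E'']$ of extensions. We do not calculate the subgroup generated by these classes, so this part of the problem of \cite{BNV} remains open. None of our theorems assumes a conjecture about motives.

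The closest earlier idea is due to Lawson \cite{La}, who showed that the base change of deformation K-theory along $ku\to H\Z$ is a topological representation ring. We use a base change over $K(\C)$ in the same way. We also rely on the representability of concordance classes \cite{MW,BBP}, on Quillen's d\'evissage \cite{Q}, and on Suslin's theorem \cite{Su}. Relative tensor products over K-theory spectra were related to periods by Morava \cite{Mo}. Other concrete approaches to mixed Tate motives use scissors congruence \cite{G} and the homology of general linear groups \cite{KRS}.

There is also a reading in terms of field theories. Bundles with connection on $M$ are the smooth one-dimensional topological field theories over $M$ \cite{BP}, and the trace of holonomy is the partition function. After group completion, concordance classes of these theories give K-theory. Our result says that concordance classes of their local partition functions give $P$.

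\section{Sheaves and Concordance on Manifolds}\label{sec:sheaves}

In this section we collect the general facts about sheaves that are used later.

Manifolds are smooth, second countable and without boundary. Sheaves are sheaves of spectra on the site of all manifolds, as in \cite{BNV,ADH}, and $\ot$ denotes the smash product of spectra. For a sheaf $E$ we put $E^j(M)=\pi_{-j}E(M)$. For a spectrum $X$ we write $X_m=\pi_mX$, and $X^j(M)$ for its cohomology theory. Sheafification is exact and preserves stalks, and equivalences of sheaves are detected on stalks. A sheaf is \emph{$k$-connective} if its stalks are. A sheaf of abelian groups $A$ is identified with its Eilenberg-MacLane sheaf, so that $A^0(M)=A(M)$ and $A^j(M)=0$ for $j<0$.

Let $\Delta^n=\{t\in\R^{n+1}:\sum t_i=1\}$. The \emph{shape} of a presheaf $E$ is the geometric realization
\[
|E|=\big|\,[n]\mapsto E(\Delta^n)\,\big| .
\]
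It commutes with colimits and smash products, and is unchanged by sheafification. For a sheaf $E$ there is a natural map to the constant sheaf on $|E|$, which is multiplicative if $E$ is a sheaf of rings; see \cite[Sections 2 and 7]{BNV}. We write the induced map as
\[
c:E^j(M)\to|E|^j(M).
\]
Let $i_t:M\to M\times\R$ be the inclusion at $t$. For $x\in E^0(M\times\R)$, the classes $i_0^*x$ and $i_1^*x$ are called \emph{concordant}.

\begin{prop}\label{prop:conc}
If $E$ is a $0$-connective sheaf, then $c$ induces a bijection from the set of concordance classes in $E^0(M)$ to $|E|^0(M)$, for every manifold $M$.
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{BBP}, concordance classes of sections over $M$ of a sheaf of spaces $X$ are in natural bijection with $[M,|X|]$. Take $X=\Omega^\infty E$, and let $E'$ be the objectwise connective cover of $E$. Then $\Omega^\infty E'=X$, and $|E'|\simeq|E|$ because $E'\to E$ is an equivalence on stalks. Since $\Omega^\infty$ commutes with realizations of connective spectra, $|X|\simeq\Omega^\infty|E|$.
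\end{proof}

The next statement is a version of the fragmentation argument familiar from foliation theory. It is proved in Appendix \ref{app}.

\begin{prop}\label{prop:frag}
Let $E$ be a sheaf, $M$ a closed manifold, and $x\in E^0(M\times\R)$. Let $S\subset E^0(M\times\R)$ be a subgroup such that every point has a neighborhood on which $x$ agrees with some element of $S$. Then $i_1^*x-i_0^*x$ is a sum of classes $g^*y$, with $y\in S$ and $g:M\to M\times\R$ smooth.
\end{prop}

\begin{cor}\label{cor:pure}
Let $M$ be closed. If $x\in E^0(M\times\R)$ is locally zero, then $i_0^*x=i_1^*x$. If $E$ is $1$-connective, then $c:E^0(M)\to|E|^0(M)$ is an isomorphism.
\end{cor}

\begin{proof}
For the first statement take $S=0$. If $E$ is $1$-connective then every class of degree zero is locally zero, so concordant classes are equal and Proposition \ref{prop:conc} applies.
\end{proof}

\section{The Trace of Holonomy on Small Loops}

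In this section we define Wilson germs and relate them to loop differential K-theory.

Let $\Conn(M)$ be the category of complex vector bundles of finite rank with connection, and parallel bundle maps. On a connected manifold a parallel map has constant rank and is determined by its value at one point. So $\Conn(M)$ is then a $\C$-linear abelian category with finite dimensional morphism spaces, in which every object has finite length. Tensor products and pullbacks are exact.

Following \cite{TWZ}, let $G(M)$ be the Grothendieck group of isomorphism classes of $\Conn(M)$ under direct sum. The group $\LK^0(M)$ is the quotient of $G(M)$ which identifies $(E,\nabla_0)$ with $(E,\nabla_1)$ when the Bismut-Chern-Simons form $BCS(\nabla_s)$ of a path between them is equivariantly exact. We use this definition for non-compact $M$ too. The following lemma combines the triangular deformation used for the circle in \cite[Section 8]{TWZ} with the linear independence of characters.

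\begin{lem}\label{lem:K0}
For connected $M$ we have $\LK^0(M)=K_0(\Conn(M))$, and the trace of holonomy embeds this ring in the functions on $LM$.
\end{lem}

\begin{proof}
Given an exact sequence $0\to E'\to E\to E''\to0$ in $\Conn(M)$, split it as a sequence of smooth bundles. The connection on $E$ becomes $\nabla_1$, where
\[
\nabla_s=\begin{bmatrix}\nabla'&s\alpha\\0&\nabla''\end{bmatrix}.
\]
In trivializations adapted to the splitting, each term of $BCS(\nabla_s)$ in \cite[Definition 4.1]{TWZ} is the trace of a product of block upper triangular matrices. One of the factors, $\partial_s\nabla_s$, is strictly upper triangular. Hence $BCS(\nabla_s)=0$, and there is a surjection $K_0(\Conn(M))\to\LK^0(M)$. The trace of holonomy is defined on $\LK^0(M)$ by \cite[Theorem 4.3]{TWZ}. So it suffices to show that it is injective on $K_0(\Conn(M))$.

Fix a base point, and let $\Pi$ be the free monoid on the smooth based loops which are constant near their endpoints. Holonomy makes the fiber of a bundle with connection into a $\Pi$-module. By parallel transport, submodules extend to parallel subbundles and module maps extend to parallel maps. Therefore non-isomorphic simple objects give non-isomorphic simple modules, and the characters of these are linearly independent.
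\end{proof}

\begin{defn}
Let $\W$ be the sheaf of rings associated to $U\mapsto K_0(\Conn(U))$. A section of $\W$ is a \emph{Wilson germ}. We write $\sigma:\LK^0(M)\to\W(M)$ for the natural map, and say that a Wilson germ is \emph{realized} if it is in the image of $\sigma$.
\end{defn}

By Lemma \ref{lem:K0}, a Wilson germ is given by a function on those loops which lie in a member $U$ of an open cover, and which on each $LU$ is a difference of two traces of holonomy. Two such functions are identified if they agree after refining the covers.

We normalize the Chern form as $Ch(\nabla)=Tr\exp(\frac{i}{2\pi}R)$, where $R$ is the curvature. It is additive in exact sequences, since $R$ is then block triangular. So it defines a map of sheaves of rings
\[
Ch:\W\to\bigoplus_{k\ge0}\Omega^{2k}_{cl}
\]
to the closed complex valued forms. For example, a closed $2$-form $\omega$ is locally $Ch_1$ of a line bundle with connection, which is locally unique. It therefore defines a Wilson germ, namely $\gamma\mapsto\exp(2\pi i\int_D\omega)$, where $D$ is a small disc bounding $\gamma$. Weil's theorem concerns germs of this kind.

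We will use the following extension property.

\begin{lem}\label{lem:extend}
Every germ of a bundle with connection at a point of a manifold $N$ is the germ of an object of $\Conn(N)$. The same holds for short exact sequences.
\end{lem}

\begin{proof}
Trivialize the bundle near the point, compatibly with the subbundle if there is one. Multiply the connection form by a cutoff function equal to $1$ near the point, and extend by zero to the trivial bundle on $N$.
\end{proof}

\section{The Period Spectrum}\label{sec:period}

In this section we calculate the shape of $\W$. The idea is to calculate instead the shape of the whole K-theory spectrum of $\Conn$, which does not depend on the connections, and to recover $K_0$ from it by a base change.

For an exact category $\A$ let $K(\A)$ be its connective K-theory spectrum. Its first delooping is $|iS_\bullet\A|$, where $iS_q\A$ is equivalent to the groupoid of objects with a filtration of length $q$ \cite{Wa}. An exact symmetric tensor product makes $K(\A)$ an $E_\infty$-ring, naturally in exact tensor functors \cite{BGT}. If $\A$ is linear over a field $F$, then $K(\A)$ is an algebra over $K(F)$. We regard $H\Z$ as a $K(F)$-algebra by truncation.

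\begin{lem}\label{lem:devissage}
Let $F$ be algebraically closed. Let $\A$ be an essentially small $F$-linear abelian category with an exact symmetric tensor product, finite dimensional morphism spaces, and objects of finite length. Then there are natural equivalences
\[
K(\A)\ot_{K(F)}H\Z\simeq HK_0(\A),\qquad K(\A)\ot_{K(F)}\tau_{\ge j}K(F)\simeq\tau_{\ge j}K(\A),
\]
the first being one of $E_\infty$-algebras over $H\Z$. Moreover $K_j(\A)=K_j(F)\ot K_0(\A)$.
\end{lem}

\begin{proof}
Every simple object $S$ has endomorphism ring $F$. By d\'evissage \cite[\S5, Theorem 4 and Corollary 1]{Q}, the functors $V\mapsto V\ot S$ induce an equivalence $\bigoplus_SK(F)\to K(\A)$, the sum being over isomorphism classes. This is a map of $K(F)$-modules, so $K(\A)$ is free on generators of degree zero. It follows that the natural multiplication map identifies $K(\A)\ot_{K(F)}\tau_{\ge j}K(F)$ with $\tau_{\ge j}K(\A)$, and gives the formula for $K_j(\A)$. It also follows that the $H\Z$-algebra $K(\A)\ot_{K(F)}H\Z$ is discrete, so it is naturally equivalent to its $\pi_0$, which is $K_0(\A)$.
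\end{proof}

Since $\Conn(pt)$ is the category of vector spaces, $M\mapsto K(\Conn(M))$ is a presheaf of $K(\C)$-algebras. The next proposition is the analogue, for exact sequences, of the calculation of the shape of $\kun$ in \cite[Section 6]{BNV}.

\begin{prop}\label{prop:ku}
There is an equivalence $|K(\Conn)|\simeq ku$ of $K(\C)$-algebras, where $K(\C)\to ku$ is the usual comparison map. Under it, $c$ sends a bundle with connection to the class of the underlying bundle.
\end{prop}

\begin{proof}
Let $\Vect(M)$ be the exact category of smooth complex vector bundles. We first show that forgetting the connection gives an equivalence $|K(\Conn)|\to|K(\Vect)|$. The first delooping commutes with realizations of connective spectra. So it suffices to show that $|iS_q\Conn(\Delta^\bullet)|\to|iS_q\Vect(\Delta^\bullet)|$ is an equivalence for each $q$.

Fix the ranks of the $q$ filtration quotients. Let $Q\subset GL_r(\C)$ be the corresponding parabolic subgroup, with Lie algebra $\mathfrak q$. Filtered bundles on $\Delta^n$ are trivial, so on these components the map in degree $n$ is the map of action groupoids
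\[
\Omega^1(\Delta^n;\mathfrak q)/\!\!/C^\infty(\Delta^n,Q)\longrightarrow pt/\!\!/C^\infty(\Delta^n,Q).
\]
The simplicial vector space $\Omega^1(\Delta^\bullet;\mathfrak q)$ is contractible, because it is a module over the simplicial ring $C^\infty(\Delta^\bullet)$, whose $\pi_0$ is zero. Realization commutes with homotopy quotients, so the map is an equivalence after realization.

Exact sequences in $\Vect(\Delta^n)$ split, so $K(\Vect(\Delta^n))$ is the group completion of $\coprod_rB\,C^\infty(\Delta^n,GL_r(\C))$. The realization of $C^\infty(\Delta^\bullet,GL_r(\C))$ is the topological group $GL_r(\C)$, and group completion commutes with realization. Thus $|K(\Vect)|$ is the usual model of $ku$, in which $c$ is the classifying map of a bundle. The inclusion of simplicial degree zero is the usual map from $K(\C)$.
\end{proof}

\begin{defn}
The \emph{period spectrum} is the $E_\infty$-ring $P=ku\ot_{K(\C)}H\Z$.
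\end{defn}

\begin{thm}\label{thm:main}
There is an equivalence $|\W|\simeq P$ of $E_\infty$-algebras over $H\Z$. For every manifold $M$, the map $c$ induces a ring isomorphism
\[
\W(M)/\mathrm{concordance}\ \cong\ P^0(M),
\]
and $c(\sigma(E,\nabla))$ is the image of $[E]\in ku^0(M)$. Moreover $P_0=\Z$, $P_1=0$, and $P_m$ is a rational vector space for $m\ge2$, so that
\[
P^0(M)=H^0(M;\Z)\oplus\prod_{m\ge2}H^m(M;P_m).
\]
\end{thm}

\begin{proof}
The shape is unchanged by sheafification and commutes with base change. By Lemma \ref{lem:devissage} and Proposition \ref{prop:ku},
\[
|\W|\simeq\big|HK_0(\Conn(\Delta^\bullet))\big|\simeq\big|K(\Conn(\Delta^\bullet))\big|\ot_{K(\C)}H\Z\simeq ku\ot_{K(\C)}H\Z .
\]
Under these equivalences, the truncation $K(\Conn)\to\W$ induces the canonical map $ku\to P$. The statements about $c$ now follow from Propositions \ref{prop:conc} and \ref{prop:ku}.

Let $Z$ be the cofiber of $K(\C)\to ku$. It is $2$-connective, since the map is an isomorphism on $\pi_0$ and $\pi_1ku=0$. By Suslin's theorem \cite{Su}, $K(\C)\to ku$ is an equivalence modulo every positive integer, so $Z$ is rational. The cofiber of the unit $H\Z\to P$ is $Z\ot_{K(\C)}H\Z$, which is therefore rational and $2$-connective. The unit is split by truncation, and the last formula follows.
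\end{proof}

In particular, $P_m$ is the $m$-th homology group of the simplicial abelian group $\LK^0(\Delta^\bullet)$.

Integration over simplices identifies $|\Omega^m_{cl}|$ with $\Sigma^mH\C$, and $c$ with the de Rham class \cite[Section 4.1]{BNV}. So the Chern form induces a map of $H\Z$-modules
\[
\per:P\to T:=\bigoplus_{k\ge0}\Sigma^{2k}H\C,\qquad \per(c(w))=[Ch(w)].
\]
On $P_{2k}$ it is given by integrating $Ch_k$, and these maps define a ring homomorphism $P_{\mathrm{even}}\to\C$. The composite $ku\to P\to T$ induces the Chern character. We normalize the Bott class $\beta\in ku_2$ by $\per(\beta)=1$.

\section{Lattice Gauge Fields and Mixed Tate Motives}\label{sec:lattice}

In this section we determine the ring $P_*$, by keeping from a connection on a simplex only its parallel transport along the edges. Let $F$ be an algebraically closed field.

\begin{defn}
A \emph{lattice gauge field} on $\Delta^n$ consists of finite dimensional $F$-vector spaces $V_0,\dots,V_n$ and isomorphisms $g_{ij}:V_i\to V_j$ for $i<j$, subject to no relations. We put $g_{ii}=id$. These form a category $\Lat_n(F)$. An order preserving map $\alpha:[m]\to[n]$ acts by $(\alpha^*V)_i=V_{\alpha(i)}$ and $(\alpha^*g)_{ij}=g_{\alpha(i)\alpha(j)}$. Let $C_\bullet(F)$ be the simplicial ring $K_0(\Lat_\bullet(F))$, and let $\HH_*(F)=H_*(C_\bullet(F))\ot\Q$.
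\end{defn}

The category $\Lat_n(F)$ is equivalent to that of finite dimensional representations of the fundamental group of the complete graph on $n+1$ vertices. So $C_n(F)$ is free abelian on the irreducible representations of a free group of rank $\binom n2$.

\begin{thm}\label{thm:lattice}
There is an equivalence of $E_\infty$-rings $|C_\bullet(F)|\simeq H\Z\ot_{K(F)}H\Z$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:devissage} it suffices to show that $|K(\Lat_\bullet(F))|\simeq H\Z$. The groupoid $iS_q\Lat_n(F)$ is a disjoint union, over the ranks of the $q$ filtration quotients, of action groupoids
\[
Q^{\binom{n+1}2}/\!\!/\,Q^{n+1},
\]
where $Q\subset GL_r(F)$ is the parabolic subgroup. The simplicial group $Q^{\bullet+1}$ is contractible. The simplicial set $X_n=Q^{\binom{n+1}{2}}$ has one vertex, and its simplices are arbitrary labelings of their edges. So every map from the boundary of a simplex to $X$ extends, and $X$ is contractible too. Hence the ranks give an equivalence $|iS_q\Lat_\bullet(F)|\simeq\mathbb N^q$, simplicially in $q$. The first delooping of $|K(\Lat_\bullet(F))|$ is thus $B\mathbb N\simeq S^1$, as required.
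\end{proof}

Suppose now that $F$ has characteristic zero. Let $\NN=\bigoplus_{n\ge0}\NN(n)$ be the weight graded $E_\infty$-algebra of rational motivic cochains of $F$. Thus $H^i(\NN(n))=K^{(n)}_{2n-i}(F)$, the weight $n$ part of $K_{2n-i}(F)\ot\Q$. Let $B\NN=\Q\ot^{\mathbf L}_{\NN}\Q$ be its bar construction. We use the known multiplicative splitting of rational K-theory, that is, the equivalence of $E_\infty$-rings
\begin{equation}\label{eq:split}
K(F)\ot\Q\simeq\bigoplus_{n\ge0}\NN(n)[2n];
\end{equation}
see \cite[Section 14.2]{CD} and \cite[Theorem 4.13]{EM}.

\begin{cor}\label{cor:motivic}
The ring $\HH_*(F)$ is a free graded commutative $\Q$-algebra, and
\[
\HH_m(F)\cong\bigoplus_{n\ge0}H^{2n-m}(B\NN)(n).
\]
For $F=\overline\Q$ the odd groups vanish, and $\HH_{2n}(\overline\Q)$ is the weight $n$ part of the Hopf algebra of mixed Tate motives over $\overline\Q$.
\end{cor}

\begin{proof}
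By Theorem \ref{thm:lattice}, $\HH_*(F)$ is the homology of the bar construction on the augmented algebra $K(F)\ot\Q$. It is therefore a connected graded commutative Hopf algebra over $\Q$, and is free as an algebra by Leray's theorem \cite[Theorem 7.5]{MM}. The functor $X\mapsto\bigoplus_nX(n)[2n]$ on weight graded rational complexes is symmetric monoidal and preserves colimits. So it commutes with bar constructions, and \eqref{eq:split} gives the formula.

For number fields, and hence for $\overline\Q$, Borel's theorem shows that $\NN(n)$ has cohomology only in degree $1$ when $n\ge1$; see \cite[Section 1]{DG}. Then $B\NN$ has cohomology only in degree $0$, and $H^0(B\NN)$ is the Hopf algebra of the Tannakian category of mixed Tate motives \cite{Le}.
\end{proof}

From now on $F=\C$, and we drop it from the notation. Taking fibers at the vertices and parallel transport along the straight edges gives exact tensor functors $\Conn(\Delta^n)\to\Lat_n$, which are compatible with the simplicial operators. They induce a ring map
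\[
\lambda:P_*\to H_*(C_\bullet).
\]

\begin{thm}\label{thm:bott}
For every $m$ there is an exact sequence
\[
0\to P_{m-2}\xrightarrow{\ \beta\ }P_m\xrightarrow{\ \lambda\ }H_m(C_\bullet)\to0 .
\]
In particular $H_m(C_\bullet)=\HH_m$ for $m\ge3$. There is a non-canonical isomorphism of graded rings $P_*\ot\Q\cong\HH_*[\beta]$.
\end{thm}

\begin{proof}
The same functors induce a ring map $ku\simeq|K(\Conn)|\to|K(\Lat_\bullet)|\simeq H\Z$, which can only be the truncation. By the naturality in Lemma \ref{lem:devissage}, $\lambda$ is its base change along $K(\C)\to H\Z$. The base change of the Bott sequence $\Sigma^2ku\to ku\to H\Z$ is therefore a cofiber sequence
\[
\Sigma^2P\xrightarrow{\ \beta\ }P\xrightarrow{\ \lambda\ }|C_\bullet| .
\]
We must show that $\beta$ is injective on $P_*$. Since $P_*$ is torsion free, it suffices to show that $\lambda\ot\C$ is surjective on homotopy groups.

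The map $\per:P\to T$ is $H\Z$-linear. So the composite $ku\to P\to T$ is $K(\C)$-linear, where $K(\C)$ acts on $T$ through $H\Z$. It extends to a $K(\C)$-linear map $ku\ot\C\to T$, which is an equivalence because $\per(\beta^k)=1$. The summand $k=0$ of $T$ then gives a $K(\C)$-linear map $H\C\to ku\ot\C$ whose composite with the truncation is an equivalence. Base change along $K(\C)\to H\Z$ shows that $\lambda\ot\C$ has a section.

For $m\ge3$ the group $H_m(C_\bullet)$ is the cokernel of a map of rational vector spaces, so it equals $\HH_m$. Finally, lift free generators of $\HH_*$ to $P_*\ot\Q$. The resulting ring map $\HH_*[\beta]\to P_*\ot\Q$ is an isomorphism modulo $\beta$, and $\beta$ is a non-zero-divisor on both sides. By induction on the degree it is an isomorphism.
\end{proof}

\begin{prop}\label{prop:low}
In low degrees we have the following.
\begin{enumerate}
\item The map $\per:P_2\to\C$ is an isomorphism. Writing $[a]$ for the class of period $a$, we have $H_2(C_\bullet)=\C^*$ and $\lambda[a]=e^{2\pi ia}$.
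\item $P_3=0$.
\item The map $(\per,\lambda):P_4\to\C\oplus\HH_4$ is an isomorphism, and there is an exact sequence
\[
0\to K_3^{\mathrm{ind}}(\C)_\Q\to\HH_4\to(\C^*\ot\C^*)_\Q\to K_2(\C)_\Q\to0 .
\]
\item The map $\lambda:P_5\to\HH_5$ is an isomorphism, and $K_4^{(2)}(\C)$ is a direct summand of this group.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $C_0=C_1=\Z$. A field on the triangle is classified by its holonomy $g_{02}^{-1}g_{12}g_{01}$, so $C_2=\Z[\C^*]$. In the normalized complex, the degree one group is zero and the degree two group is $\Z[\C^*]/\Z\langle1\rangle$. The determinant of holonomy vanishes on boundaries. The rank one field on $\Delta^3$ with $g_{12}=a$, $g_{23}=b$ and all other $g_{ij}=1$ has boundary $\langle ab\rangle-\langle a\rangle-\langle b\rangle+\langle1\rangle$. So the determinant is an isomorphism $H_2(C_\bullet)\cong\C^*$. By Stokes' theorem $\lambda=\exp(2\pi i\,\per)$ on $P_2$. Thus $\per$ maps the sequence $0\to\Z\beta\to P_2\to\C^*\to0$ of Theorem \ref{thm:bott} to the exponential sequence, and the five lemma applies.

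(2) and (3). Write $K_*=K_*(\C)\ot\Q$, and consider the bar spectral sequence
\[
E^2_{s,t}=\mathrm{Tor}^{K_*}_s(\Q,\Q)_t\Longrightarrow\HH_{s+t}.
\]
Its terms vanish for $t<s$ and for $s=0<t$. In total degree $3$ the only term is $K_2/K_1K_1$, which is zero by Matsumoto's theorem. So $\HH_3=0$, and $P_3=0$ by Theorem \ref{thm:bott}. In total degree $4$ the terms are
\[
E^2_{1,3}=K_3/K_1K_2=K_3^{\mathrm{ind}}(\C)_\Q,\qquad E^2_{2,2}=\ker(K_1\ot K_1\to K_2).
\]
All differentials entering or leaving these vanish for degree reasons, which gives the exact sequence. The kernel of $\lambda$ on $P_4$ is $\beta P_2$, and $\per$ maps it isomorphically to $\C$ by (1).

(4) The first claim follows from (2) and Theorem \ref{thm:bott}. In weight two there is a cofiber sequence $\NN(2)[1]\to(B\NN)(2)\to(\NN(1)[1])^{\ot2}$, whose last term has cohomology only in degree $0$. Hence $H^{-1}(B\NN)(2)=H^0(\NN(2))=K_4^{(2)}(\C)$. This is a summand of $\HH_5$ by Corollary \ref{cor:motivic}.
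\end{proof}

The sequence in (3) resembles the Bloch-Wigner sequence, which governs scissors congruence in hyperbolic $3$-space; compare \cite{G}.

\section{The Integrality Theorem}

In this section we decide which Wilson germs are realized. For a closed manifold $M$ we have $ku^0(M)=K^0(M)$ and $ku^{-1}(M)=K^{-1}(M)$.

\begin{thm}\label{thm:weil}
Let $M$ be a closed manifold. A Wilson germ $w$ on $M$ is realized if and only if $c(w)$ lies in the image of $K^0(M)\to P^0(M)$. Every element of $P^0(M)$ is the class of a Wilson germ, so there is an exact sequence
\[
\LK^0(M)\xrightarrow{\ \sigma\ }\W(M)\xrightarrow{\ c\ }P^0(M)/K^0(M)\to0 .
\]
\end{thm}

\begin{proof}
The necessity of the condition and the surjectivity of $c$ are part of Theorem \ref{thm:main}. Suppose that $c(w)$ is the image of a class in $K^0(M)$. Represent this class by a difference of bundles, and choose connections to get $\xi\in\LK^0(M)$ with $c(\sigma\xi)=c(w)$. By Theorem \ref{thm:main} there is $x\in\W(M\times\R)$ with $i_0^*x=\sigma\xi$ and $i_1^*x=w$.

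Let $S\subset\W(M\times\R)$ be the subgroup of realized germs. By Lemma \ref{lem:extend}, $x$ agrees near each point with an element of $S$. Pullbacks of realized germs are realized, so Proposition \ref{prop:frag} shows that $w-\sigma\xi$ is realized. Hence so is $w$.
\end{proof}

For $m\ge3$, write $\lambda_m(w)\in H^m(M;\HH_m)$ for the image under $\lambda$ of the degree $m$ component of $c(w)$. These classes vanish if $w$ is realized, because $\lambda(\beta)=0$.

\begin{cor}\label{cor:lowdim}
Let $M$ be closed of dimension at most $5$. A Wilson germ $w$ on $M$ is realized if and only if $[Ch(w)]$ is the Chern character of a class in $K^0(M)$, and $\lambda_4(w)=\lambda_5(w)=0$. In dimension at most $3$ the first condition suffices.
\end{cor}

\begin{proof}
Suppose that the conditions hold. After subtracting a realized germ we may assume that $[Ch(w)]=0$. By Proposition \ref{prop:low} the map $(\per,\lambda_4,\lambda_5)$ is injective on $P^0(M)$. So $c(w)=0$, and $w$ is realized by Theorem \ref{thm:weil}.
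\end{proof}

The \emph{$K(\pi,1)$-conjecture} for $\C$ asserts that $B\NN$ has cohomology only in degree zero; see \cite{BK}. The Beilinson-Soul\'e conjecture predicts, among other things, that $K_4^{(2)}(\C)=0$.

\begin{cor}
If the $K(\pi,1)$-conjecture holds for $\C$, then every Wilson germ on a sphere of odd dimension is realized. Conversely, if every Wilson germ on $S^5$ is realized, then $K_4^{(2)}(\C)=0$.
\end{cor}

\begin{proof}
For odd $m$, the cokernel of $\sigma$ on $S^m$ is $P_m$ by Theorem \ref{thm:weil}. Under the conjecture $\HH_*$ is concentrated in even degrees by Corollary \ref{cor:motivic}, and so is $P_*$ by Theorem \ref{thm:bott}. The converse follows from Proposition \ref{prop:low}(4).
\end{proof}

\subsection{A counterexample to the classical condition}\label{sub:example}

We construct a Wilson germ on $S^4$ which has integral Chern character and is not realized.

Let $\omega$ be a $2$-form on $\R^2$, supported in the disc of radius $1/4$, with integral $\sqrt2$. Let $L$ be a line bundle with connection on $\R^2$ with $Ch_1(L)=\omega$, and put
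\[
\zeta=(L-1)\boxtimes(L-1)\in\LK^0(\R^4).
\]
The germ $\sigma(L-1)$ vanishes outside the support of $\omega$. So $\sigma\zeta$ has compact support in the open ball of radius $1/2$, and it extends by zero to a Wilson germ $w$ on $S^4=\R^4\cup\{\infty\}$. Its Chern form is $\omega\times\omega$, which has integral $2$. Thus $[Ch(w)]$ is a Chern character.

Take a smooth map $S^2\times S^2\to S^4$ of degree one which is the identity on that ball and maps the complement to the complement. It pulls $w$ back to the exterior square of a germ on $S^2$ whose class is $[\sqrt2]\in P_2$. Since $c$ is multiplicative, $c(w)=[\sqrt2]^2\in P_4$. Therefore $\lambda_4(w)=u^2$, where $u$ is the class of $e^{2\pi i\sqrt2}$ in $\HH_2=\C^*\ot\Q$. As $\sqrt2$ is irrational, $u\ne0$, and as $\HH_*$ is free, $u^2\neq0$. So $w$ is not realized.

\section{Local loop differential K-theory}

In this section we make loop differential K-theory into a local theory, describe it by generators and relations, and calculate it in terms of $\W$ and $P$.

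\begin{defn}
Let $\KK$ be the sheafification of $M\mapsto K(\Conn(M))$. The \emph{local loop differential K-groups} of $M$ are $\LKl^j(M)=\KK^j(M)$.
\end{defn}

There is a \emph{cycle map} $\LK^0(M)\to\LKl^0(M)$, written $\xi\mapsto[\xi]$. The truncation $\KK\to\W$ gives a map $\LKl^0(M)\to\W(M)$, which we also call $\sigma$.

The sheaf $\kun$ of \cite[Section 6]{BNV} is defined in the same way, with Quillen's K-theory replaced by the group completion of the groupoid of bundles with connection under direct sum. It has a cycle map $G(M)\to\kun{}^{,0}(M)$, and it maps to $\KK$. Its shape is also $ku$, by \cite{BNV} or by the case $q=1$ of the proof of Proposition \ref{prop:ku}.

\begin{thm}\label{thm:cycles}
Let $M$ be closed, and let $(\mathcal R,\mathbf E)$ be either $(\LK^0,\KK)$ or $(G,\kun)$. The cycle map $\mathcal R(M)\to\mathbf E^0(M)$ is surjective. Its kernel consists of the elements $i_1^*\eta-i_0^*\eta$, where $\eta\in\mathcal R(M\times\R)$ is locally zero.
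\end{thm}

\begin{proof}
The cycle map is an isomorphism on stalks. Let $x\in\mathbf E^0(M)$, and choose $\xi\in\mathcal R(M)$ with underlying class $c(x)\in K^0(M)$. Then $x$ and $[\xi]$ are concordant by Proposition \ref{prop:conc}. Apply Proposition \ref{prop:frag} to a concordance, with $S$ the image of the cycle map on $M\times\R$; its hypothesis holds by Lemma \ref{lem:extend}. We find that $x-[\xi]$ is in the image of the cycle map, which proves surjectivity.

The elements described lie in the kernel by Corollary \ref{cor:pure}. Conversely, suppose that $[\xi]=0$. Then the underlying class of $\xi$ is zero. After adding a trivial bundle, we can write $\xi=(V,\nabla_1)-(V,\nabla_0)$ for two connections on one bundle $V$. Join them by a connection on $M\times\R$ which is the pullback of $\nabla_0$ for $t\le1/3$ and of $\nabla_1$ for $t\ge2/3$. Subtracting the pullback of $(V,\nabla_0)$ gives $\nu\in\mathcal R(M\times\R)$ with $i_0^*\nu=0$ and $i_1^*\nu=\xi$. The class $[\nu]$ vanishes on $\{t<1/3\}$ and, because $[\xi]=0$, also on $\{t>2/3\}$.

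Cover $S^1=\R/\Z$ by the arcs $(0,1)$ and $(-1/3,1/3)$. By the Mayer-Vietoris sequence there is $z\in\mathbf E^0(M\times S^1)$ which restricts to $[\nu]$ over the first arc and to $0$ over the second. By surjectivity for the closed manifold $M\times S^1$, we have $z=[\nu']$ for some $\nu'\in\mathcal R(M\times S^1)$. Pull $\nu'$ back to $M\times\R$ and put $\eta=\nu-\nu'$. Then $i_1^*\eta-i_0^*\eta=\xi$. On $M\times(-1/3,4/3)$ the class $[\eta]$ is locally zero, and hence so is $\eta$. Finally, identify this interval with $\R$ by a diffeomorphism fixing $0$ and $1$.
\end{proof}

Put $\Phi_j=ku\ot_{K(\C)}\tau_{\ge j}K(\C)$. Thus $\Phi_0=ku$, and $\Phi_1$ is the fiber of $ku\to P$.

\begin{thm}\label{thm:character}
Let $M$ be closed. There is a natural exact sequence
\[
0\to P^{-1}(M)/K^{-1}(M)\to\LKl^0(M)\xrightarrow{(\sigma,c)}\W(M)\times_{P^0(M)}K^0(M)\to0 .
\]
For $j>0$ we have $\LKl^j(M)\cong ku^j(M)$, and for every $j\ge0$ there is a natural exact sequence
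\begin{equation}\label{eq:allj}
0\to\Phi_{j+1}^{-j}(M)\to\LKl^{-j}(M)\to\big(K_j(\C)\ot\W\big)(M)\to\Phi_{j+1}^{1-j}(M).
\end{equation}
\end{thm}

\begin{proof}
For $j>0$ the sheaf $\Sigma^j\KK$ is $1$-connective, so $\LKl^j(M)\cong ku^j(M)$ by Corollary \ref{cor:pure}.

Let $j\ge0$, and let $\KK_{\ge j}$ be the sheafification of $\tau_{\ge j}K(\Conn)$. By Lemma \ref{lem:devissage} and Proposition \ref{prop:ku} we have $|\KK_{\ge j}|\simeq\Phi_j$, and there is a cofiber sequence of sheaves
\[
\KK_{\ge j+1}\to\KK_{\ge j}\to\Sigma^j\big(K_j(\C)\ot\W\big).
\]
The cofiber of $\KK_{\ge j}\to\KK$ is $(j-1)$-truncated, so $\KK_{\ge j}^{-j}(M)=\LKl^{-j}(M)$. Corollary \ref{cor:pure}, applied to the $1$-connective sheaves $\Sigma^{-j}\KK_{\ge j+1}$ and $\Sigma^{1-j}\KK_{\ge j+1}$, identifies the groups of $\KK_{\ge j+1}$ in degrees $-j$ and $1-j$ with those of $\Phi_{j+1}$. A sheaf of abelian groups has no cohomology in degree $-1$, so the long exact sequence gives \eqref{eq:allj}.

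For $j=0$, naturality of $c$ gives a commutative diagram with exact rows
\[
\xymatrix@C=1.2pc@R=1.4pc{
 & 0\ar[r] & \Phi_1^0(M)\ar[r]\ar@{=}[d] & \LKl^0(M)\ar[r]\ar[d] & \W(M)\ar[r]\ar[d] & \Phi_1^1(M)\ar@{=}[d]\\
K^{-1}(M)\ar[r] & P^{-1}(M)\ar[r] & \Phi_1^0(M)\ar[r] & K^0(M)\ar[r] & P^0(M)\ar[r] & \Phi_1^1(M).
}
\]
Let $(w,x)$ be in the fiber product. Then $w$ maps to zero in $\Phi_1^1(M)$, so it lifts to $\LKl^0(M)$. The underlying class of a lift differs from $x$ by the image of an element of $\Phi_1^0(M)$, and we correct the lift by this element. So $(\sigma,c)$ is surjective. Its kernel is that of $\Phi_1^0(M)\to K^0(M)$, which is $P^{-1}(M)/K^{-1}(M)$.
\end{proof}

\subsection{Relation to (universal) differential K-theory}

Let $\kappa:G(M)\to\LK^0(M)$ and $\pi:\LK^0(M)\to\widehat K^0(M)$ be the surjections of \cite[Section 7]{TWZ}, where $\widehat K^0$ is differential K-theory. By Lemma \ref{lem:K0}, the kernel of $\kappa$ is generated by the elements $[E]-[E']-[E'']$ of short exact sequences. Recall from \cite{SS} the map $a$ from odd forms to $\widehat K^0(M)$, which kills the closed forms representing Chern characters of $K^{-1}(M)$. Recall also the homotopy formula
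\begin{equation}\label{eq:homotopy}
\pi(i_1^*\eta)-\pi(i_0^*\eta)=a\Big(\int_0^1Ch(\eta)\Big),\qquad\eta\in\LK^0(M\times\R).
\end{equation}

\begin{cor}
For closed $M$, the following is a pushout square of surjections of abelian groups, and $\pi$ factors through $\LKl^0(M)$.
\[
\xymatrix@R=1.4pc{
G(M)\ar[r]^-{\kappa}\ar[d] & \LK^0(M)\ar[d]\\
\kun{}^{,0}(M)\ar[r] & \LKl^0(M)
}
\]
\end{cor}

\begin{proof}
The maps are surjective by Theorem \ref{thm:cycles}. Let $\xi\in G(M)$ map to zero in $\LKl^0(M)$. We must show that $[\xi]\in\kun{}^{,0}(M)$ lies in the image of $\ker\kappa$. By Theorem \ref{thm:cycles} there is $\eta\in G(M\times\R)$ such that $\kappa\eta$ is locally zero and $\xi-(i_1^*\eta-i_0^*\eta)\in\ker\kappa$. By Lemma \ref{lem:extend}, $\eta$ agrees near each point with a global element of $\ker\kappa$ on $M\times\R$. Proposition \ref{prop:frag}, with $S$ the image of this kernel, shows that $[i_1^*\eta-i_0^*\eta]$ lies in the image of $\ker\kappa$.

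If $\eta$ is locally zero then $Ch(\eta)=0$. So the last claim follows from \eqref{eq:homotopy} and Theorem \ref{thm:cycles}.
\end{proof}

\section{Calculating the groups $\LKl^0(S^m)$}

In this section we specialize to spheres, and exhibit a class which neither small loops nor differential K-theory can detect.

\begin{prop}\label{prop:spheres}
For $m\ge1$ there is an exact sequence
\[
0\to P_{m+1}/ku_{m+1}\to\LKl^0(S^m)\xrightarrow{\ \sigma\ }\W(S^m)\to P_m/ku_m\to0 .
\]
In particular:
\begin{enumerate}
\item $\LKl^0(S^1)\cong\Z\oplus\C/\Z$.
\item $\LKl^0(S^2)$ is the group of Wilson germs $w$ with $\int_{S^2}Ch_1(w)\in\Z$.
\item $\LKl^0(S^3)$ is an extension of $\W(S^3)$ by $\C/\Z\oplus\HH_4$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\per(\beta^k)=1$, the map $K^0(S^m)\to P^0(S^m)$ is injective. So the sequence follows from Theorems \ref{thm:weil} and \ref{thm:character}. The special cases follow from Proposition \ref{prop:low}. For (1), note that connections on a circle are locally trivial, so $\W(S^1)=\Z$.
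\end{proof}

Thus on $S^3$ the Chern-Simons invariant in $\C/\Z$ is accompanied by a second invariant, with values in $\HH_4$. To see it in an example, let $\xi\in\LK^0(S^3)$ be the restriction to the unit sphere of the class $\zeta$ of subsection \ref{sub:example}. Then $\xi=(L_1-1)(L_2-1)$, where the curvatures of the line bundles $L_1$ and $L_2$ are supported in disjoint solid tori around the two components of the Hopf link. Each has flux $\sqrt2$.

\begin{prop}
We have $\sigma\xi=0$ and $\pi\xi=0$, but $[\xi]\neq0$ in $\LKl^0(S^3)$. Hence the same virtual connection is non-zero in $\kun{}^{,0}(S^3)$.
\end{prop}

\begin{proof}
The support of $\sigma\zeta$ misses the unit sphere, so $\sigma\xi=0$. Apply \eqref{eq:homotopy} to the pullback of $\zeta$ along $(x,t)\mapsto tx$. This gives $\pi\xi=a(\theta)$ for a $3$-form $\theta$ with $\int_{S^3}\theta=\pm2$. The Chern character maps $K^{-1}(S^3)$ onto $H^3(S^3;\Z)$, so $\pi\xi=0$.

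Choose a smooth map $\rho:\R^4\to\R^4$ which is the identity for $|x|\le1/2$, preserves the set $|x|\ge1/2$, and equals $x/|x|$ for $|x|\ge1$. Then $\sigma(\rho^*\zeta)=\sigma\zeta$, and on $|x|>1$ the class $\rho^*\zeta$ is a pullback of $\xi$. If $[\xi]$ were zero, the Mayer-Vietoris sequence would extend $[\rho^*\zeta]$ by zero to a class in $\LKl^0(S^4)$. Its germ would be the Wilson germ $w$ of subsection \ref{sub:example}. By Theorem \ref{thm:cycles}, $w$ would then be realized, which it is not.
\end{proof}

\appendix
\section{}\label{app}

In this appendix we prove Proposition \ref{prop:frag}. For a sheaf $E$ and an open subset $W\subset N$, write $E^0(N,W)$ for $\pi_0$ of the fiber of $E(N)\to E(W)$.

\begin{lem}\label{lem:local}
Let $x\in E^0(N)$ vanish on the open set $W$. Let $f,g:M\to N$ be smooth maps which agree outside a closed set $C$, and suppose that $f(C)\cup g(C)\subset W$. Then $f^*x=g^*x$.
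\end{lem}

\begin{proof}
Lift $x$ to $\bar x\in E^0(N,W)$. The open sets $V=f^{-1}(W)\cap g^{-1}(W)$ and $V'=M\setminus C$ cover $M$, and both $f$ and $g$ are maps of pairs $(M,V)\to(N,W)$. By the sheaf property, the restriction $E^0(M,V)\to E^0(V',V\cap V')$ is an isomorphism. Since $f=g$ on $V'$, we get $f^*\bar x=g^*\bar x$, and hence $f^*x=g^*x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frag}]
Cover $M\times\R$ by open sets on each of which $x$ agrees with an element of $S$. Since $M\times[0,1]$ is compact, there are an integer $q\geq 1$ and a smooth partition of unity $\phi_1,\dots,\phi_r$ on $M$ such that each set
\[
\operatorname{supp}(\phi_l)\times\big[\tfrac jq,\tfrac{j+1}q\big],\qquad 0\le j<q,\quad 1\le l\le r,
\]
lies in a member of the cover. Let $g_0=i_0$, and for these $j$ and $l$ let $g_{jr+l}:M\to M\times\R$ be the graph of the function $(j+\phi_1+\dots+\phi_l)/q$. Then $g_{qr}=i_1$.

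For $k=jr+l$, the maps $g_{k-1}$ and $g_k$ agree outside $\operatorname{supp}(\phi_l)$, and both send this support into one member $W_k$ of the cover. Choose $y_k\in S$ such that $x-y_k$ vanishes on $W_k$. Lemma \ref{lem:local} gives
\[
g_k^*x-g_{k-1}^*x=g_k^*y_k-g_{k-1}^*y_k .
\]
Summing over $k$ completes the proof.
\end{proof}

\end{document}
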